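# Weighted regularity on polyhedra from one unweighted estimate per face

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Ammann–Nistor theorem that the Dirichlet problem for a strongly elliptic system on a polyhedron loses no regularity in Babuška–Kondratiev spaces. We multiply the solution by one power of the distance to the edges, split it into one piece per face and one interior piece, and apply the textbook unweighted estimate to each piece. No Whitney or dyadic decomposition is needed. We also determine the unbounded polyhedra on which the theorem holds for the Laplacian.

## 1. The theorem

A *polyhedral domain* is a connected open set $\Omega\subset\mathbb R^3$ such that $\partial\Omega=\partial\overline\Omega$ is the union of the closures of finitely many disjoint, relatively open, planar polygons. It need not be convex or Lipschitz. Let $E\neq\emptyset$ be the union of the *edges*, that is, the closed sides of these polygons. Put $\vartheta=\operatorname{dist}(\cdot,E)$.

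The *faces* $F_1,\dots,F_N$ are the components of $\partial\Omega\setminus E$. Each is open in its plane, and its relative boundary lies in $E$. Near a point of $F_j$, the domain coincides with an open half-space $U_j$, with inner unit normal $\nu_j$. Put $U_0=\mathbb R^3$.

For an integer $k\ge0$ and $b\in\mathbb R$, define on $\Omega$, or on a face,
$$\|f\|_{\mathcal K^k_b}^2=\sum_{|\alpha|\le k}\|\vartheta^{|\alpha|-b}\partial^\alpha f\|_{L^2}^2 .$$
The space $\mathcal K^{-1}_b(\Omega)$ is the dual of the closure of $C_c^\infty(\Omega)$ in $\mathcal K^1_{-b}(\Omega)$. The boundary spaces are defined by complex interpolation:
$$\mathcal K^{m+1/2}_b(\partial\Omega)=\bigoplus_j\,[\mathcal K^m_b(F_j),\mathcal K^{m+1}_b(F_j)]_{1/2}.$$
Ammann and Nistor also give a second definition of the boundary norm. Section 4 proves the theorem for that norm too, without assuming that the two are equivalent.

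Let $L=-\sum A_{ik}\partial_i\partial_k+\sum A_i\partial_i+A_0$ have complex square matrix coefficients that are smooth near $\overline\Omega$. We assume that $L$ is *strongly elliptic*: for some $\lambda>0$,
$$\operatorname{Re}\sum_{i,k}\xi_i\xi_k\langle A_{ik}(x)\tau,\tau\rangle\ge\lambda|\xi|^2|\tau|^2$$
for all $x\in\overline\Omega$, all $\xi\in\mathbb R^3$ and all complex vectors $\tau$. The basic example is $L=-\Delta$.

**Theorem 1** (Ammann–Nistor [2, Theorem 1.1]). *Let $\Omega$ be a bounded polyhedral domain, let $m\ge0$ be an integer, and let $a\in\mathbb R$. Suppose that $u\in\mathcal K^1_{a+1}(\Omega)$, $Lu\in\mathcal K^{m-1}_{a-1}(\Omega)$ and $g:=u|_{\partial\Omega}\in\mathcal K^{m+1/2}_{a+1/2}(\partial\Omega)$. Then $u\in\mathcal K^{m+1}_{a+1}(\Omega)$ and*
$$\|u\|_{\mathcal K^{m+1}_{a+1}}\le C\Big(\|Lu\|_{\mathcal K^{m-1}_{a-1}}+\|g\|_{\mathcal K^{m+1/2}_{a+1/2}}+\|u\|_{\mathcal K^0_{a+1}}\Big),\tag{1}$$
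*with $C$ independent of $u$.*

Here $g$ is the ordinary local trace, since $u$ is $H^1$ near each point of a face.

The paper [2] admits unbounded domains, with the warning that some of its results need boundedness. In fact (1) can fail on unbounded domains. Section 5 proves the theorem for $\Delta$ on every polyhedral domain on which it is true.

### Earlier proofs

The case of conical points goes back to Kondratiev [8]. For polyhedra, Ammann, Ionescu and Nistor [1] use Lie manifolds; see [3, 4] for extensions of that method. Ammann and Nistor [2] replace Lie manifolds by an algebra of angular functions, an infinite partition of unity and a weighted trace theorem. They note that the result also follows from the theory in [11].

The simplest earlier argument known to me is the dyadic one; see Costabel, Dauge and Nicaise [5] and Maz'ya and Rossmann [9]. It shares its plan with [1, 2]:

1. Cut the domain into infinitely many pieces of size comparable to $\vartheta$, with bounded overlap.
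2. Rescale each piece.
3. Apply a local estimate, uniformly over the rescaled operators.
4. Sum the results. For the full statement (1), this includes a fractional norm and a negative norm.

### What is new

The proof below dispenses with that plan. Suppose inductively that $u\in\mathcal K^m_{a+1}$, and let $\rho$ be a smooth version of $\vartheta$. What remains to be shown is the *unweighted* statement
$$\rho^{m-a}u\in H^{m+1}(\Omega).$$
Explicit cutoffs split this function into $N+1$ pieces, which live on $U_0,\dots,U_N$. The classical estimate for $L$ itself applies to each piece.

Thus there is no infinite covering, no family of rescaled operators, no localization theorem for weighted norms and no weighted trace theorem. Neighbourhoods of edges and vertices are not distinguished, and systems take the same work as the Laplacian. To my knowledge this proof is new, as is the criterion in Section 5.

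The individual devices are known. Commuting a weight through an equation is classical. The isomorphism $\rho^{k-b}:\mathcal K^k_b\to\mathcal K^k_k$ is used to study embeddings by Hansen, Scharf and Schneider [7]. Our formula for $\rho$ is a variant of the regularized distance of David, Feneuil and Mayboroda [6]. Step 2 below uses Stein's idea of interpolating an analytic family of operators [12].

### Classical facts used

Replace $L$ by $\omega L-(1-\omega)\Delta$, where the cutoff $0\le\omega\le1$ equals $1$ near $\overline\Omega$ and is supported in a small neighbourhood of it. Then $L$ is uniformly strongly elliptic on $\mathbb R^3$, and its coefficients are bounded with all their derivatives.

Let $U$ be $\mathbb R^3$ or a half-space $\{z>0\}$. Boundary terms are omitted when $U=\mathbb R^3$. We use two unweighted facts about $L$.

**(R) Regularity** [10, Theorems 4.16 and 4.18]. Let $m\ge1$, and let $v\in H^1(U)$ vanish outside a fixed ball. If $Lv\in H^{m-1}(U)$ and $v|_{\partial U}\in H^{m+1/2}(\partial U)$, then $v\in H^{m+1}(U)$ and
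$$\|v\|_{H^{m+1}}\le C\big(\|Lv\|_{H^{m-1}}+\|v|_{\partial U}\|_{H^{m+1/2}}+\|v\|_{H^1}\big).$$

**(G) Gårding's inequality** [10, Theorem 4.6]. For $\varphi\in H^1_0(U)$,
$$\|\varphi\|_{H^1}^2\le C\big(|\langle L\varphi,\varphi\rangle|+\|\varphi\|_{L^2}^2\big).$$

We also use three standard facts about a half-space:

- The trace $H^1(U)\to H^{1/2}(\partial U)$ has kernel $H_0^1(U)$ and a bounded right inverse.
- Hardy's inequality $\|\varphi/z\|_{L^2}\le2\|\partial_z\varphi\|_{L^2}$ holds on $H^1_0(U)$.
- On the plane $\partial U$, $[H^m,H^{m+1}]_{1/2}=H^{m+1/2}$.

## 2. The weight and the cutoffs

In Sections 2–4, $\Omega$ is bounded. Constants implicit in $\lesssim$ and $\asymp$ are independent of $u$ and of the truncation parameter $n$ introduced below.

**Lemma.** *There is $\delta\in(0,1]$ such that, for every $j\geq 1$,*
$$y+z\nu_j\in\Omega\qquad\text{whenever } y\in F_j,\quad 0<z<\delta\vartheta(y).\tag{C}$$

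*Proof.* The ball $B=B(y,\vartheta(y))$ misses $E$. So a face that meets $B$ contains the whole disc in which its plane cuts $B$. Suppose that this plane makes an angle $\gamma>0$ with $F_j$ and has distance $d$ from $y$. It meets the plane of $F_j$ at distance $d/\sin\gamma$ from $y$. Distinct faces are disjoint, so $d\ge\vartheta(y)\sin\gamma$. Only finitely many angles occur. Hence there is $c\in(0,1]$, independent of $y$, such that
$$\text{every face meeting }B(y,c\vartheta(y))\text{ is parallel to }F_j.\tag{2}$$
Within this ball, the inner normal from $y$ can leave $\Omega$ only through a face in a different, parallel plane. The distances between such planes are at least some $h_0>0$. Take $\delta=\min(c,h_0/\operatorname{diam}\Omega)$. ∎

**Degrees.** Say that a smooth function $w$ has *degree $t$* if $|\partial^\alpha w|\le C_\alpha\vartheta^{t-|\alpha|}$ for all $\alpha$. On $\Omega$ or on a face, for integers $k\ge0$,
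$$\|wf\|_{\mathcal K^k_{b+t}}\lesssim\|f\|_{\mathcal K^k_b},\qquad\qquad \|f\|_{H^k}\lesssim\|f\|_{\mathcal K^k_b}\quad\text{if }b\ge k.\tag{3}$$
The first bound is Leibniz's rule, and the second holds because $\vartheta$ is bounded. For the same two reasons, if $w$ is scalar, then
$$[L,w]=\sum_i C_i\partial_i+C_0,\qquad C_i\text{ of degree }t-1,\quad C_0\text{ of degree }t-2.\tag{4}$$
The same is true for the formal adjoint $L^*$.

**The weight.** Let $P$ run over the endpoints of the edges, and let $ds$ denote arc length. For $x\notin E$, set
$$\frac1{\rho(x)}=\sum_P\frac1{|x-P|}+\int_E\frac{ds(p)}{|x-p|^2}.$$
We claim that $\vartheta\lesssim\rho\le2\vartheta$.

If $q$ is the point of an edge nearest to $x$, then $|x-p|^2\ge\vartheta(x)^2+|p-q|^2$ for all $p$ on that edge. So each edge contributes at most $\pi/\vartheta(x)$, and each endpoint at most $1/\vartheta(x)$.

Now let $q$ be a point of $E$ nearest to $x$. Either some endpoint lies within $\vartheta(x)$ of $q$, or $E$ contains a segment of length $2\vartheta(x)$ centred at $q$. In both cases $1/\rho(x)\ge1/(2\vartheta(x))$. This proves the claim.

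Differentiating the formula shows that $1/\rho$ has degree $-1$. By the chain rule, $\rho^\zeta$ has degree $\operatorname{Re}\zeta$ for every $\zeta\in\mathbb C$, with constants growing polynomially in $\operatorname{Im}\zeta$.

**The cutoffs.** Fix a smooth real function $\psi$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. For $j\ge1$, put
$$\chi_j(y+z\nu_j)=\psi\Big(\frac{8z}{\delta\rho(y)}\Big)\quad(y\in F_j,\ z\ge0),\qquad \chi_j=0\ \text{ elsewhere}.$$
This function vanishes outside
$$S_j=\{y+z\nu_j:\ y\in F_j,\ 0\le z\le\delta\vartheta(y)/2\}.$$
The set $S_j$ is closed in $\mathbb R^3\setminus E$, because its height tends to zero at the boundary of $F_j$. By (C), $S_j\setminus F_j\subset\Omega\cap U_j$. For $x=y+z\nu_j\in S_j$,
$$z\le\tfrac12\vartheta(y)\le\vartheta(x)\le\tfrac32\vartheta(y).\tag{5}$$
Hence $\chi_j$ is smooth on $\Omega$ and, by the chain rule, has degree $0$.

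In $\Omega$, near a point of $F_j$, we have $\chi_j=1$. The other $\chi_k$ vanish there, since that point is not in $S_k$. So the function $\chi_0=1-\sum_{j\ge1}\chi_j$ on $\Omega$ has degree $0$ and vanishes near every point of every face.

Finally, put $\eta_n=1-\psi(n\rho)$. It vanishes near $E$ and equals $1$ where $\rho\ge2/n$. It has degree $0$ uniformly in $n$, because its derivatives are supported where $1\le n\rho\le2$.

## 3. Proof of Theorem 1

Put
$$M=\|Lu\|_{\mathcal K^{m-1}_{a-1}}+\|g\|_{\mathcal K^{m+1/2}_{a+1/2}}+\|u\|_{\mathcal K^m_{a+1}}.$$
We show that if $M<\infty$, then $u\in\mathcal K^{m+1}_{a+1}$ and
$$\|u\|_{\mathcal K^{m+1}_{a+1}}\lesssim M.\tag{6}$$
The norms of $Lu$ and $g$ at order $m$ dominate those at lower orders. So applying (6) at orders $0,1,\dots,m$ in turn proves the theorem.

**Step 1: reduction to an unweighted estimate.** For $0\le j\le N$ and $n\ge1$, let
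$$w=\rho^{m-a}\eta_n\chi_j,\qquad v=wu .$$
The function $w$ has degree $m-a$, uniformly in $n$. Its support is a compact subset of $\Omega$ if $j=0$, and of $S_j$ if $j\ge1$. Near that support, $\Omega$ and $U_j$ coincide. Extending by zero, we may therefore regard $v$ as an element of $H^1(U_j)$. Derivatives of $v$ and their $L^2$ norms can be computed in either domain. By (3),
$$\|v\|_{H^m}\lesssim\|v\|_{\mathcal K^m_{m+1}}\lesssim M.\tag{7}$$

It suffices to prove that $v\in H^{m+1}(U_j)$ and
$$\|v\|_{H^{m+1}(U_j)}\lesssim M.\tag{8}$$
Indeed, let $V=\rho^{m-a}u$. Summing (8) over $j$ bounds $V$ in $H^{m+1}(\Omega\cap\{\rho>2/n\})$, uniformly in $n$. Thus $\|\nabla^{m+1}V\|_{L^2(\Omega)}\lesssim M$. Also $\|V\|_{\mathcal K^m_{m+1}}\lesssim M$ by (3). Together these two bounds say that $\|V\|_{\mathcal K^{m+1}_{m+1}}\lesssim M$. Multiplying by $\rho^{a-m}$ gives (6).

**Step 2: the boundary values.** Let $j\ge1$. The trace of $v$ on $\partial U_j$ is $wg$ on $F_j$ and zero elsewhere. We claim that
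$$\|wg\|_{H^{m+1/2}(\partial U_j)}\lesssim\|g\|_{\mathcal K^{m+1/2}_{a+1/2}}\le M.\tag{9}$$
For a function $f$ on $F_j$ and $0\le\operatorname{Re}\zeta\le1$, let
$$T_\zeta f=e^{\zeta^2}\rho^{\zeta-1/2}wf,$$
extended by zero to $\partial U_j$. Since $w|_{F_j}$ has compact support in $F_j$, this is a bounded analytic family of operators. On the line $\operatorname{Re}\zeta=k$, where $k\in\{0,1\}$, the multiplier has degree $m+k-a-\frac12$. Hence (3) gives
$$\|T_\zeta f\|_{H^{m+k}(\partial U_j)}\lesssim\|T_\zeta f\|_{\mathcal K^{m+k}_{m+k}(F_j)}\lesssim\|f\|_{\mathcal K^{m+k}_{a+1/2}(F_j)},$$
uniformly in $\operatorname{Im}\zeta$ because of the factor $e^{\zeta^2}$.

Let $f(\zeta)$ be admissible in the definition of the interpolation norm of $g|_{F_j}=f(1/2)$. Then $T_\zeta f(\zeta)$ is admissible for the couple $(H^m,H^{m+1})$, and its value at $1/2$ is $e^{1/4}wg$. Taking the infimum over $f$ proves (9).

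**Step 3: proof of (8) for $m\ge1$.** We have $Lv=wLu+[L,w]u$. By (3) and (4),
$$\|Lv\|_{H^{m-1}}\lesssim\|Lv\|_{\mathcal K^{m-1}_{m-1}}\lesssim\|Lu\|_{\mathcal K^{m-1}_{a-1}}+\|\nabla u\|_{\mathcal K^{m-1}_{a}}+\|u\|_{\mathcal K^{m-1}_{a+1}}\lesssim M.$$
Together with (7) and (9), this bounds every term on the right of (R). So (8) holds.

**Step 4: proof of (8) for $m=0$.** Now $w$ has degree $-a$. If $\varphi\in C_c^\infty(U_j)$, then $w\varphi\in C_c^\infty(\Omega)$ and
$$\langle Lv,\varphi\rangle=\langle Lu,w\varphi\rangle-\langle u,[L^*,w]\varphi\rangle .$$
Leibniz's rule and (4) give
$$|\langle Lv,\varphi\rangle|\le M\big(\|w\varphi\|_{\mathcal K^1_{1-a}}+\|\vartheta^{a+1}[L^*,w]\varphi\|_{L^2}\big)\lesssim M\big(\|\nabla\varphi\|_{L^2}+\|\varphi/\vartheta\|_{L^2(\operatorname{supp}w)}\big).\tag{10}$$
The resulting bound extends by density to all $\varphi\in H^1_0(U_j)$, because $1/\vartheta$ is bounded on $\operatorname{supp}w$.

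If $j\ge1$, use (9) to choose $G\in H^1(U_j)$ with the same trace as $v$ and with $\|G\|_{H^1}\lesssim M$. If $j=0$, take $G=0$. Put $\varphi=v-G\in H^1_0(U_j)$. Then $\|\varphi\|_{L^2}\lesssim M$ by (7). Moreover,
$$\|\varphi/\vartheta\|_{L^2(\operatorname{supp}w)}\lesssim\|\nabla\varphi\|_{L^2}+M.$$
For $j=0$ this follows from (7). For $j\ge1$ it is Hardy's inequality, since $z\le\vartheta$ on $S_j$ by (5).

Now (G) and (10) give
$$\|\varphi\|_{H^1}^2\lesssim|\langle Lv,\varphi\rangle|+|\langle LG,\varphi\rangle|+M^2\lesssim M\|\varphi\|_{H^1}+M^2 .$$
So $\|\varphi\|_{H^1}\lesssim M$, and hence $\|v\|_{H^1}\lesssim M$. This proves (8) and Theorem 1. ∎

## 4. The other boundary norm

The second definition in [2] uses a locally finite smooth partition of unity $\{\phi_k\}$ on $\partial\Omega\setminus E$. At most $\kappa$ of the supports contain any given point. Each $\phi_k$ is supported in one face, in a disc with centre $x_k$ and radius $r_k/2$, where $r_k=\vartheta(x_k)$. With $s=m+\frac12$, the norm is
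$$\mu(g)^2=\sum_k r_k^{1-2a}\,\|(\phi_kg)(x_k+r_k\,\cdot)\|^2_{H^s(\mathbb R^2)} .$$

To prove Theorem 1 for this norm, we only need to check (9). On the plane $\partial U_j$, use the standard norm
$$\|f\|_{H^s}^2=\|f\|_{H^m}^2+\sum_{|\alpha|=m}\iint\frac{|\partial^\alpha f(y)-\partial^\alpha f(y')|^2}{|y-y'|^3}\,dy\,dy'.$$
At most $2\kappa$ terms of the finite sum $wg=\sum_k w\phi_kg$ contribute at any pair $(y,y')$. Cauchy–Schwarz and a change of variables, using $r_k\lesssim1$, give
$$\|wg\|_{H^s}^2\le2\kappa\sum_k\|w\phi_kg\|_{H^s}^2\lesssim\sum_k r_k^{1-2m}\|(w\phi_kg)(x_k+r_k\,\cdot)\|_{H^s}^2\lesssim\mu(g)^2 .$$
The last step holds because $w(x_k+r_k\,\cdot)$ and each of its derivatives are $O(r_k^{m-a})$ on the disc of radius $3/4$. This proves (9).

## 5. Unbounded polyhedra

**Theorem 2.** *Let $\Omega$ be any polyhedral domain.*

*(a) If (C) holds for some $\delta>0$, then Theorem 1 holds on $\Omega$, for all $m$ and $a$, for every strongly elliptic $L=-\sum A_{ik}\partial_i\partial_k$ with constant coefficients.*

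*(b) Otherwise, (1) fails for the Laplacian, with $m=1$ and any $a$.*

*Proof.* For these operators, dilating the domain multiplies all the norms in (1) and (6) by the same factor.

(a) We may assume $\delta\le1$. Put the origin on $E$, so that $\vartheta(x)\le|x|$. Repeat Section 3 with $\psi(|x|)\eta_n$ in place of $\eta_n$. This function still has degree $0$. Its support is compact and lies in $\{|x|\le2\}$, where $\vartheta\le2$. These facts and (C) replace every use of boundedness. We obtain
$$\|\psi(|x|)u\|_{\mathcal K^{m+1}_{a+1}}\le CM.$$
As $L$ is translation invariant, $C$ depends on $\Omega$ only through $\delta$, the normals $\nu_j$, and the numbers of faces and edges. For the norm of Section 4 it also depends on $\kappa$. Dilations preserve all these data. Hence the same bound holds with $\psi(|x|/R)$ for every $R>0$. Letting $R\to\infty$ gives (6).

(b) The proof of (2) did not use boundedness. If (C) fails, there are points $y_0\in F_j$ whose inner normal first meets $\partial\Omega$ at a height $h$ with $h/\vartheta(y_0)$ arbitrarily small. Dilate so that $\vartheta(y_0)=1$, and assume $h<c/4$. Consider the cylinder
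$$Z=\{y+z\nu_j:\ y\in F_j,\ |y-y_0|<c/4,\ 0<z<h\}.$$
By (2) and its proof, any face meeting $\overline Z$ is parallel to $F_j$ and contains a whole cross-section. So $Z\subset\Omega$, and its top and bottom lie in faces. Also $\vartheta\asymp1$ on $Z$.

Fix a nonzero smooth function $\beta$ compactly supported in the open disc of radius $c/4$. Put $u=z\beta(y-y_0)$ in $Z$ and $u=0$ elsewhere in $\Omega$. This function is smooth in $\Omega$. The left side of (1) is at least a constant times $\|\partial_zu\|_{L^2}\asymp h^{1/2}$. On the right, the two volume terms are $O(h^{3/2})$. The boundary term is $O(h)$, since it is bounded by a multiple of the $\mathcal K^2_{a+1/2}$ norm of $h\beta$ on the top. Thus (1) fails as $h\to0$. ∎

By (2), polyhedral cones and dihedral angles satisfy (C). The half-slab $\{x_1>0,\ 0<x_3<1\}$ does not.

Some restriction on $L$ in (a) is unavoidable. On a dihedral angle whose edge contains the origin, take $L=-\Delta-1$ and $u=e^{ix_1}\beta(x/R)$, with $0\ne\beta\in C_c^\infty(\Omega)$. For $m=1$ and $R\to\infty$, the left side of (1) is comparable to $R^{5/2-a}$, while the right side is $O(R^{3/2-a})$. So the assertion for arbitrary strongly elliptic operators does not extend to unbounded domains.

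## References

1. B. Ammann, A. D. Ionescu, V. Nistor, *Sobolev spaces on Lie manifolds and regularity for polyhedral domains*, Doc. Math. 11 (2006), 161–206.
2. B. Ammann, V. Nistor, *Weighted Sobolev spaces and regularity for polyhedral domains*, Comput. Methods Appl. Mech. Engrg. 196 (2007), 3650–3659; arXiv:math/0609101.
3. B. Ammann, N. Große, V. Nistor, *Analysis and boundary value problems on singular domains: an approach via bounded geometry*, arXiv:1812.09898.
4. C. Bacuta, A. L. Mazzucato, V. Nistor, L. Zikatanov, *Interface and mixed boundary value problems on $n$-dimensional polyhedral domains*, Doc. Math. 15 (2010), 687–745.
5. M. Costabel, M. Dauge, S. Nicaise, *Analytic regularity for linear elliptic systems in polygons and polyhedra*, Math. Models Methods Appl. Sci. 22 (2012); arXiv:1002.1772.
6. G. David, J. Feneuil, S. Mayboroda, *Dahlberg's theorem in higher co-dimension*, arXiv:1704.00667.
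7. M. Hansen, B. Scharf, C. Schneider, *Relations between Kondratiev spaces and refined localization Triebel–Lizorkin spaces*, arXiv:2404.17359.
8. V. A. Kondratiev, *Boundary value problems for elliptic equations in domains with conical or angular points*, Trans. Moscow Math. Soc. 16 (1967), 227–313.
9. V. Maz'ya, J. Rossmann, *Elliptic Equations in Polyhedral Domains*, American Mathematical Society, 2010.
10. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
11. S. A. Nazarov, B. A. Plamenevsky, *Elliptic Problems in Domains with Piecewise Smooth Boundaries*, de Gruyter, 1994.
12. E. M. Stein, *Interpolation of linear operators*, Trans. Amer. Math. Soc. 83 (1956), 482–492.
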